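\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.9cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Stability in the B-theorem for log-concave measures]{Dimension-free stability and the equality case in the B-theorem for all even log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

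\begin{abstract}
We prove a dimension-free stability estimate for the B-inequality, valid for every even log-concave measure $\mu$, and we find all the equality cases. The estimate says that $\log\mu(e^sK)$ can be nearly affine only when its slope is nearly an integer, and its rate is optimal. It follows from a remainder term which also strengthens the log-Brunn--Minkowski inequality. Finally, we show that the strong B-inequality fails for an unconditional log-concave measure on $\R^4$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\mu$ be an even log-concave probability measure on $\R^n$ with upper semicontinuous density $f$. Let $K$ be a closed symmetric convex set with non-empty interior. The B-inequality is the statement that
\begin{equation}\label{B}
\mu(\sqrt{ab}K)\ge\sqrt{\mu(aK)\mu(bK)}\qquad\text{for all }0<a<b,
\end{equation}
that is, $\Lambda(s)=\log\mu(e^sK)$ is concave.

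For the Gaussian measure this was asked by Banaszczyk (see \cite{Lat}) and proved by Cordero-Erausquin, Fradelizi and Maurey \cite{CFM}, who raised the question for other measures. It was later established in the plane \cite{BLYZ,Sar}, for certain Gaussian mixtures \cite{ENT}, and for rotation-invariant measures \cite{CR}. In September 2026 a preprint of OpenAI \cite{OAI} gave a proof of the log-Brunn--Minkowski conjecture of \cite{BLYZ}. By a theorem of Saroglou \cite{Sar}, this yields \eqref{B} for every even log-concave measure. See \cite{LSX} for an extension of \cite{OAI} to centered bodies.

To our knowledge, the stability of \eqref{B} has been understood only in the Gaussian case. Herscovici, Livshyts, Rotem and Volberg \cite{HLRV} showed that near equality forces the in-radius of $K$ to be very large or very small, with bounds depending on $n$. Putterman \cite{Put} obtained a sharp dimension-free estimate for the covariance of the Gaussian measure restricted to $K$. Both arguments rest on the Poincar\'e inequality for strongly log-concave measures.

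A general $\mu$ has no preferred Euclidean structure, and it may have non-trivial equality cases. If $K$ constrains only $k$ directions, along which $f$ is constant, then $\mu(tK)$ is a multiple of $t^k$. We show that there are no other equality cases, and that the integrality of the exponent is stable, uniformly in $\mu$, $K$ and $n$. Below, $\{m\}$ is the fractional part of $m$, and $C,c>0$ are absolute constants.

\begin{theorem}\label{main}
In the sense of distributions,
\begin{equation}\label{local}
-\Lambda''\ge\frac1{64}\,\{\Lambda'\}\bigl(1-\{\Lambda'\}\bigr).
\end{equation}
Consequently, if $0<a<b$, $\epsilon\ge0$ and
\begin{equation}\label{near}
\mu(\sqrt{ab}K)\le(1+\epsilon)\sqrt{\mu(aK)\mu(bK)},
\end{equation}
then there is an integer $k\in\{0,\dots,n\}$ such that
\begin{equation}\label{global}
\left|\log\frac{\mu(bK)}{\mu(aK)}-k\log\frac ba\right|\le C\epsilon\left(1+\frac1{\log(b/a)}\right).
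\end{equation}
\end{theorem}

\begin{remark}
Both estimates are optimal up to the constants. Let $\mu$ be the product of the two-sided exponential law and the uniform measure on $[-1,1]^{n-1}$, and let $K=[-\eta,\eta]^k\times\R^{n-k}$ with $k\ge1$. For $\eta t\le1$ we have $\mu(tK)=(\eta t)^{k-1}(1-e^{-\eta t})$. As $\eta\to0$, both $-\Lambda''$ and $1-\{\Lambda'\}$ are asymptotic to $\eta e^s/2$. Also, the left side of \eqref{global} divided by the smallest admissible $\epsilon$ tends to $2\coth(\frac14\log\frac ba)$.
\end{remark}

Near equality also produces a splitting of the space. Let $X_t$ be distributed according to $\mu$ conditioned on $tK$. The next theorem says that dilating $K$ has almost the same effect on $X_t$ as dilating one subspace and fixing its complement.

\begin{theorem}\label{split}
Assume \eqref{near}, and suppose that $\delta=\epsilon/\log^2(b/a)\le c$. Then there is $t\in(a,b)$ with the following property. In coordinates in which $\Cov(X_t)=I$, there is an orthogonal projection $\Pi$ such that
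\begin{equation}\label{split1}
\Bigl\|\frac t2\frac d{dt}\Cov(X_t)-\Pi\Bigr\|_{\rm op}\le C\delta^{1/2}.
\end{equation}
Moreover, for every unit vector $p$ and every $\psi\in C^2(\R)$ with $|\psi''|\le1$,
\begin{equation}\label{split2}
\Bigl|t\frac d{dt}\E\psi(\ip{X_t}p)-\E\bigl[\psi'(\ip{X_t}p)\ip{\Pi X_t}p\bigr]\Bigr|\le C\delta^{1/4}.
\end{equation}
\end{theorem}

We do not claim that the exponents in Theorem \ref{split} are optimal, and it does not contain the Gaussian estimate of \cite{Put}, which is linear in $\delta$. It does give the equality case.

\begin{corollary}\label{equality}
Equality holds in \eqref{B} if and only if there are a decomposition $\R^n=E\oplus F$, a symmetric convex body $K_0\subset E$ and an even log-concave function $f_0$ on $F$ such that, for every $t\in[a,b]$,
$$(f1_{tK})(y+z)=1_{tK_0}(y)f_0(z)\quad\text{for almost all }y\in E,\ z\in F.$$
\end{corollary}

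For the Gaussian measure this forces $E=\{0\}$ and $K=\R^n$, as in \cite{HLRV}. Another consequence of \eqref{local} is that small ball exponents may be rounded up. For $k=0$ this is a form of Lata{\l}a's estimate \cite{Lat99}.

\begin{corollary}\label{small}
If $k\ge0$ is an integer and $\mu(2K)\ge2^{k+1/2}\mu(K)$, then $\mu(tK)\le Ct^{k+1}\mu(K)$ for all $t\in(0,1]$.
\end{corollary}

Theorem \ref{main} is a special case of an inequality with several parameters. For a positive measure $\sigma$ on $\R$ of total mass $n$, set
$$Q(\sigma)=\min_{b_1,\dots,b_n\in\R}W_2^2\Bigl(\sigma,\sum_{j=1}^n\delta_{b_j}\Bigr),$$
where $W_2$ is the quadratic transportation distance. Equivalently, cut $\sigma$ into $n$ consecutive pieces of mass one and add up their variances. In particular,
\begin{equation}\label{Qtwo}
Q\bigl(m\delta_1+(n-m)\delta_0\bigr)=\{m\}(1-\{m\}).
\end{equation}

\begin{theorem}\label{general}
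Let $f_1,\dots,f_N$ be even log-concave functions on $\R^n$, positive near the origin, with integrable product. For $t\in\R^N$ let
$$\Lambda(t)=\log\int_{\R^n}\prod_{i=1}^Nf_i(e^{-t_i}x)\,dx.$$
Then $\Lambda$ is concave, and for every $v\in\R^N$, in the sense of distributions,
\begin{equation}\label{gen}
-\partial_v^2\Lambda\ge\frac1{64}\,Q\Bigl(\sum_{i=1}^N\partial_i\Lambda\cdot\delta_{v_i}\Bigr).
\end{equation}
\end{theorem}

Here $\partial_i\Lambda\ge0$, and $\sum_i\partial_i\Lambda=n$ by scaling. Indicators of strips give a dimension-free remainder in the log-Brunn--Minkowski inequality.

\begin{corollary}\label{logBM}
For symmetric convex bodies $K_0,K_1$ with support functions $h_0,h_1$, let
$$K_s=\{x:\ip x\theta\le h_0(\theta)^{1-s}h_1(\theta)^s\text{ for all }\theta\in S^{n-1}\}.$$
Let $\sigma_s$ be the image under $\log(h_1/h_0)$ of the cone-volume measure of $K_s$, normalized to have mass $n$. Then $-\frac{d^2}{ds^2}\log|K_s|\ge\frac1{64}Q(\sigma_s)$ in the sense of distributions.
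\end{corollary}

We conjecture that the best constant in \eqref{local} is $1$, or equivalently that $t^k/\mu(tK)$ is convex for every integer $k$. We have not been able to prove this in general, but we can do so for slopes between $0$ and $1$.

\begin{proposition}\label{sharp}
The function $t\mapsto t/\mu(tK)$ is convex on $(0,\infty)$. Equivalently, $-\Lambda''\ge\Lambda'(1-\Lambda')$.
\end{proposition}

The strong B-inequality asks for the log-concavity of $t\mapsto\mu(e^{tD}K)$ for all diagonal matrices $D$. Theorem \ref{general} contains it, with a remainder, for every product of even log-concave measures on the line: take $N=n+1$ and $f_{n+1}=1_K$. Counterexamples which are not unconditional were found in \cite{NT,CR20}. It turns out that unconditionality does not help.

\begin{proposition}\label{counter}
The strong B-inequality fails for the uniform measure on $B_1^2\times B_1^2\subset\R^4$.
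\end{proposition}

Our starting point is the moment-coordinate method of \cite{OAI}. The test functions of Section 2 and the quadratic identity \eqref{quad} follow that approach. We prove them here, so no result of \cite{OAI} is assumed. The new ingredient is a trace formula for arbitrary functions of a Hessian. It compares the measure in \eqref{gen} with the distribution of the $n$ eigenvalues of a matrix field, and this is where the integers come from.

Section 2 contains the preliminaries, and Section 3 the trace formula. In Section 4 we prove \eqref{gen} for smooth data, and in Section 5 we construct the projection $\Pi$. The results stated above are deduced in Section 6.

\section{Preliminaries}

In Sections 2--5, $V_1,\dots,V_N$ are smooth even convex functions with bounded Hessians, and $V=\sum V_i$ satisfies $\nabla^2V\ge\alpha I$ for some $\alpha>0$. We call such data \emph{regular}. Let $\nu$ be the probability measure proportional to $e^{-V}dx$. The symbols $\E$, $\Var$ and $\|\cdot\|_2$ refer to $\nu$, and $|A|$ is the Hilbert--Schmidt norm of a matrix $A$.

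For a vector field $\xi$, write $(\nabla\xi)_{ab}=\partial_b\xi_a$ and $\nabla^*\xi=\ip{\nabla V}\xi-\dv\xi$. If $\xi,\eta$ are smooth and one of them is compactly supported, integration by parts gives Bochner's formula
\begin{equation}\label{boch}
\E\ip{\nabla\nabla^*\xi}\eta=\E\bigl[\tr(\nabla\xi\,\nabla\eta)+\ip{\nabla^2V\xi}\eta\bigr].
\end{equation}

The following facts about moment measures are known \cite{CK,Kl,Fa}. We recall how to obtain them in our setting.

\begin{lemma}
There is a smooth even function $\varphi$ on $\R^n$, with $0<\nabla^2\varphi\le\alpha^{-1}I$, such that $\nabla\varphi$ is a diffeomorphism of $\R^n$ pushing $e^{-\varphi(z)}dz$ forward to $\nu$.
\end{lemma}
\begin{proof}
Let $\nu_r$ be $\nu$ conditioned on $rB_2^n$. By \cite{CK,Kl}, there is a smooth even convex $\varphi_r$ on $\R^n$ with bounded Hessian, whose gradient pushes $e^{-\varphi_r}dz$ to $\nu_r$. Put $A=\sup\|\nabla^2\varphi_r\|_{\rm op}$. Caffarelli's contraction theorem \cite{Caf} gives $A\le\sqrt{A/\alpha}$, so $A\le1/\alpha$.

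The convex function $\varphi_r^*+\varphi_r(0)$ is non-negative, and its $\nu_r$-integral is at most $\int\ip z{\nabla\varphi_r}e^{-\varphi_r}=n$. It is therefore bounded on $B_2^n$ by a number $A'$ independent of $r\ge2$. Hence
$$|z|-A'\le\varphi_r(z)-\varphi_r(0)\le|z|^2/(2\alpha).$$
A subsequence of $\varphi_r$ thus converges locally in $C^1$ to a function $\varphi$ whose gradient pushes $e^{-\varphi}dz$ to $\nu$. Both densities are positive and locally Lipschitz on $\R^n$, so $\nabla\varphi$ is a $C^1$ diffeomorphism with locally H\"older derivative \cite{CF}. Smoothness follows from Schauder estimates.
\end{proof}

For $x=\nabla\varphi(z)$, put $\tau(x)=\nabla^2\varphi(z)$ and $|\xi|_\tau^2=\ip{\tau\xi}\xi$. Derivatives are taken in $x$ unless stated otherwise. Since $\partial/\partial z_k=\sum_l\tau_{kl}\partial_l$, the array $\sum_l\tau_{kl}\partial_l\tau_{ij}$ is symmetric in $i,j,k$. Integration by parts and the Brascamp--Lieb inequality \cite{BL}, both in the variable $z$, give
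\begin{equation}\label{stein}
\nabla^*(\tau p)=\ip xp\quad(p\in\R^n),\qquad\Var\psi\le\E|\nabla\psi|_\tau^2.
\end{equation}
Define the symmetric operator $L\psi=\nabla^*(\tau\nabla\psi)=\ip x{\nabla\psi}-\tr(\tau\nabla^2\psi)$. It fixes linear functions.

We use cutoffs $\zeta(x)=\zeta_0(x/r)$ with $r\to\infty$, where $\zeta_0\in C_c^\infty$ takes values in $[0,1]$ and equals $1$ on $B_2^n$. As $\tau$ is bounded, $|\nabla\zeta|_\tau=O(1/r)$ and $L\zeta=O(1)$. With these cutoffs, \eqref{stein} gives $\E\ip x\xi=\E\tr(\tau\nabla\xi)$ for Lipschitz fields $\xi$. So, with $H_i=\tau^{1/2}\nabla^2V_i\,\tau^{1/2}$ and $H=\sum H_i$,
\begin{equation}\label{sigma}
\sigma_i:=\E\ip x{\nabla V_i}=\E\tr H_i,\qquad\sum_i\sigma_i=\E\tr H=n.
\end{equation}

To each $u\in C_c^\infty(\R^n)$ we attach
$$U=\tau^{1/2}\nabla^2u\,\tau^{1/2},\qquad B=\tau\nabla^2u\,\tau,\qquad h=Lu-u,\qquad Y=\tau\nabla h,\qquad g=\nabla^*Y=Lh.$$
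We write $g_u$ when the dependence on $u$ matters. Let $B_i$ be the $i$th row of $B$. By \eqref{stein} and the symmetry noted above, both $\nabla^*B_i$ and $Y_i$ are equal to
$$\sum_{a,b}\tau_{ia}u_{ab}x_b-\sum_{a,b,l}\tau_{il}(\partial_l\tau_{ab})u_{ab}-\sum_{a,b,c}\tau_{ia}\tau_{bc}u_{abc}.$$
Hence, for $C^1$ fields $\xi$ and $C^2$ functions $\psi$,
\begin{equation}\label{weak}
\E\ip\xi Y=\E\tr(B\nabla\xi),\qquad\E\,g\psi=\E\tr(B\nabla^2\psi),\qquad\E\,gu=\|U\|_2^2.
\end{equation}

\begin{lemma}\label{dense}
The closure of $\{g_u:u\in C_c^\infty\}$ in $L^2(\nu)$ is the orthogonal complement of the affine functions.
\end{lemma}
\begin{proof}
By \eqref{weak}, each $g_u$ is orthogonal to the affine functions. Conversely, let $\psi\in L^2(\nu)$ be orthogonal to every $g_u$. By elliptic regularity $\psi$ is smooth, and $w=L\psi$ satisfies $Lw=w$. Let $A$ denote constants independent of $r$. Testing $Lw=w$ against $\zeta^6w$ gives $\|\zeta^3|\nabla w|_\tau\|_2\le A\|\zeta^2w\|_2$. Therefore
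$$\|\zeta^2w\|_2^2=\E\,\psi L(\zeta^4w)\le A\|\psi\|_2\|\zeta^2w\|_2,$$
and so $w$ and $|\nabla w|_\tau$ belong to $L^2(\nu)$.

Testing $L(\psi-w)=0$ against $\zeta^2(\psi-w)$ and letting $r\to\infty$ shows that $\psi-w$ is constant. Finally, for $u=\zeta w$ we have $Lu\to w$ and $Lu-u\to0$ in $L^2(\nu)$. So $\|U\|_2^2=\E\,Lu\,(Lu-u)\to0$ by \eqref{weak}, and $w$ is affine.
\end{proof}

\section{A trace formula}

Fix $u\in C_c^\infty$. The matrix $(\nabla Y)\tau$ is the Hessian of $h$ in the variable $z$, so
$$P=\tau^{-1/2}(\nabla Y)\tau^{1/2}$$
is symmetric. Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $U$. They are also the eigenvalues of $\widetilde U=\nabla^2u\,\tau=\tau^{-1/2}U\tau^{1/2}$.

The construction is covariant under linear changes of $x$. At a given point we may therefore compute in \emph{normal coordinates}, in which $\tau=I$ and $U$ is diagonal at that point. There the array $\tau_{iab}=\partial_b\tau_{ia}$ is symmetric, and
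$$T_{iab}:=\partial_b\widetilde U_{ia}=u_{iab}+\lambda_i\tau_{iab},\qquad\partial_aB_{ib}=u_{iab}+(\lambda_i+\lambda_b)\tau_{iab}.$$
Also $\partial_bU_{ia}=\frac12(T_{iab}+T_{aib})$. Put
$$\Gamma=\frac14\sum_{i,a,b}(T_{iab}+T_{aib})^2.$$
By the Hoffman--Wielandt inequality, $\sum_j|\nabla\lambda_j|_\tau^2\le\Gamma$ almost everywhere. So \eqref{stein} gives
\begin{equation}\label{eig}
\sum_j\Var\lambda_j\le\E\Gamma.
\end{equation}

Write $T=\bar T+T'$, where $\bar T$ is the full symmetrization of $T$. Since $T_{iab}=T_{iba}$, we have $T'_{iab}+T'_{aib}+T'_{bia}=0$, whence $\sum T'_{iab}T'_{aib}=-\frac12|T'|^2$. It follows that $\Gamma=|\bar T|^2+\frac14|T'|^2$, and
\begin{equation}\label{T}
\sum T_{iab}^2\le4\Gamma,\qquad\sum(T_{iab}-T_{aib})^2=3|T'|^2\le12\Gamma.
\end{equation}

\begin{lemma}\label{trace}
If $\Psi:\R\to\R$ has a $1$-Lipschitz derivative, then
\begin{equation}\label{tr}
\bigl|\E\tr\bigl[\Psi(U)+\Psi'(U)(P-U)-H\Psi(U)\bigr]\bigr|\le8\,\E\Gamma.
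\end{equation}
Moreover,
\begin{equation}\label{quad}
\E|P|^2=\E\bigl[|P-U|^2+2\Gamma+\tr HU^2\bigr].
\end{equation}
\end{lemma}
\begin{proof}
Since $U$ is bounded, we may take $\Psi$ to be a polynomial with $|\Psi''|\le1$ on an interval containing all the eigenvalues. By \eqref{sigma} we may assume $\Psi(0)=0$. Put $\Phi(\lambda)=\lambda\Psi'(\lambda)-\Psi(\lambda)$. For a polynomial $q$, in normal coordinates,
\begin{equation}\label{dd}
\partial_b\,q(\widetilde U)_{ia}=T_{iab}\int_0^1q'(\ell_r)\,dr,\qquad\ell_r=(1-r)\lambda_i+r\lambda_a.
\end{equation}

Apply \eqref{boch} with $\xi=B_i$ and $\eta$ the $i$th row of $\Psi'(\widetilde U)$, and sum over $i$. As $\nabla^*B_i=Y_i$, we get
$$\E\tr P\Psi'(U)=\E\Bigl[\sum_{i,a,b}\partial_aB_{ib}\;\partial_b\Psi'(\widetilde U)_{ia}+\tr HU\Psi'(U)\Bigr].$$
Apply it again with $\xi$ the $i$th row of $\tau$ and $\eta$ the $i$th row of $\Phi(\widetilde U)$, which is compactly supported. As $\nabla^*\xi=x_i$, we get
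$$\E\tr\Phi(U)=\E\Bigl[\sum_{i,a,b}\partial_a\tau_{ib}\;\partial_b\Phi(\widetilde U)_{ia}+\tr H\Phi(U)\Bigr].$$
Both sums are invariant under linear changes of coordinates, so we evaluate them at each point in normal coordinates. Subtract the second identity from the first, and use \eqref{dd} together with $\Phi'(\lambda)=\lambda\Psi''(\lambda)$. The expectation in \eqref{tr} then equals $\E\mathcal B$, where
\begin{align*}
\mathcal B&=\sum_{i,a,b}T_{iab}\int_0^1\Psi''(\ell_r)\bigl(u_{iab}+(\lambda_i+\lambda_b-\ell_r)\tau_{iab}\bigr)\,dr\\
&=\sum_{i,a,b}T_{iab}\int_0^1\Psi''(\ell_r)\bigl(T_{bia}+r(T_{iab}-T_{aib})\bigr)\,dr.
\end{align*}
The point is that $\tau_{iab}$, which we cannot control, no longer appears on its own. By \eqref{T} and the Cauchy--Schwarz inequality, $|\mathcal B|\le2(2+\sqrt3)\Gamma\le8\Gamma$. This proves \eqref{tr}.

For $\Psi(\lambda)=\lambda^2$ the same computation gives $\mathcal B=\sum T_{iab}(T_{iab}+T_{aib})=2\Gamma$. Hence $\E[2\tr UP-|U|^2-\tr HU^2]=2\E\Gamma$, which is \eqref{quad}.
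\end{proof}

Taking $\xi=\eta=Y$ in \eqref{boch}, we also have
\begin{equation}\label{g2}
\E g^2=\E\bigl[|P|^2+\ip{\nabla^2V\,Y}Y\bigr].
\end{equation}

\section{Stability in the local inequality}

Let $\Lambda$ be as in Theorem \ref{general}, with $f_i=e^{-V_i}$. Fix $v\in\R^N$ and set $G=\sum_iv_i\ip x{\nabla V_i}$. Differentiating under the integral gives $\partial_i\Lambda(0)=\sigma_i$ and
$$\Delta:=-\partial_v^2\Lambda(0)=\sum_iv_i^2\,\E\bigl[\ip{\nabla^2V_i\,x}x+\tr H_i\bigr]-\Var G.$$
For $u\in C_c^\infty$, \eqref{weak} gives
$$\E\,Gg=\E\ip{\nabla G}Y=\sum_iv_i\,\E\bigl[\ip{\nabla^2V_i\,x}Y+\tr H_iU\bigr].$$
Define $\D(u)=\Delta+\|G-\E G-g_u\|_2^2$. Expanding the square and using \eqref{quad} and \eqref{g2}, we find
\begin{equation}\label{D}
\begin{split}
\D(u)={}&\sum_i\E\ip{\nabla^2V_i\,(Y-v_ix)}{Y-v_ix}\\
&+\sum_i\E\tr H_i(U-v_iI)^2+\E|P-U|^2+2\,\E\Gamma.
\end{split}
\end{equation}
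The function $G-\E G$ is even and has mean zero, so it is orthogonal to the affine functions. By Lemma \ref{dense}, there is a sequence of test functions along which
\begin{equation}\label{seq}
g_u\to G-\E G\ \text{ in }L^2(\nu),\qquad\D(u)\to\Delta.
\end{equation}

\begin{proposition}\label{quant}
Let $u\in C_c^\infty$ and $b_j=\E\lambda_j$. Then
$$W_2^2\Bigl(\sum_i\sigma_i\delta_{v_i},\sum_j\delta_{b_j}\Bigr)\le64\,\D(u).$$
In particular, $Q(\sum_i\sigma_i\delta_{v_i})\le64\Delta$.
\end{proposition}
\begin{proof}
Denote the left side by $W^2$, and let $\pi$ be the monotone coupling of the two measures. We choose $\Psi$ as in the comparison of transportation and Zolotarev distances, cf.\ \cite{Rio}. By monotonicity, the assignment $\frac{y+b}2\mapsto\frac{y-b}2$, for $(y,b)\in\supp\pi$, is well defined and $1$-Lipschitz. Extend it to a $1$-Lipschitz function $\Psi'$ on $\R$. On $\supp\pi$ we then have
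$$\Psi(y)-\Psi(b)\ge\tfrac14(y-b)^2,\qquad|\Psi'(y)|\le|y-b|,\qquad|\Psi'(b)|\le|y-b|.$$
Integrating against $\pi$,
\begin{equation}\label{W}
\tfrac14W^2\le\sum_i\sigma_i\Psi(v_i)-\sum_j\Psi(b_j),\qquad\sum_i\sigma_i\Psi'(v_i)^2\le W^2,\qquad\sum_j\Psi'(b_j)^2\le W^2.
\end{equation}

Let $A_1=\sum_i\E\tr H_i(U-v_iI)^2$, $A_2=\E|P-U|^2$ and $A_3=\E\Gamma$. By \eqref{D}, $A_1+A_2+2A_3\le\D(u)$. Taylor's formula at $v_i$, the positivity of $H_i$, \eqref{sigma} and \eqref{W} give
$$\sum_i\sigma_i\Psi(v_i)\le\E\tr H\Psi(U)+W\sqrt{A_1}+\tfrac12A_1.$$
By Lemma \ref{trace},
$$\E\tr H\Psi(U)\le\E\tr\Psi(U)+\|\Psi'(U)\|_2\sqrt{A_2}+8A_3.$$
By \eqref{eig}, \eqref{W} and Taylor's formula at $b_j=\E\lambda_j$,
$$\E\tr\Psi(U)\le\sum_j\Psi(b_j)+\tfrac12A_3,\qquad\|\Psi'(U)\|_2\le W+\sqrt{A_3}.$$
Combining these estimates with the first inequality in \eqref{W},
$$\tfrac14W^2\le W\bigl(\sqrt{A_1}+\sqrt{A_2}\bigr)+\tfrac12A_1+\tfrac12A_2+9A_3\le W\sqrt{2\D(u)}+\tfrac92\D(u).$$
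Thus $W\le(2\sqrt2+\sqrt{26})\sqrt{\D(u)}\le8\sqrt{\D(u)}$. The last assertion follows from \eqref{seq}.
\end{proof}

\section{The splitting of the space}

In this section we assume that $\nu$ is isotropic, so that $\E\tau=\Cov(\nu)=I$. We need two estimates. The first is a Poincar\'e inequality for vector fields, with $|\nabla\xi|_\tau:=|\tau^{1/2}\,\nabla\xi\,\tau^{1/2}|$.

\begin{lemma}\label{vector}
For every smooth compactly supported vector field $\xi$,
$$\min_{q\in\R^n}\E|\xi-q|_\tau^2=\E|\xi|_\tau^2-|\E\tau\xi|^2\le7\,\E|\nabla\xi|_\tau^2.$$
\end{lemma}
\begin{proof}
For a function $\psi$, let $\psi_0$ be its component orthogonal to the affine functions. For any test function $u$, \eqref{quad} and \eqref{g2} give
$$\|U\|_2\le\|P\|_2+\|P-U\|_2\le2\|g\|_2.$$
For a second test function $u'$ we therefore have $\E\,ug_{u'}=\E\tr UU'\le2\|U\|_2\|g_{u'}\|_2$. By Lemma \ref{dense}, $\|u_0\|_2\le2\|U\|_2$. Since $h$ is orthogonal to the linear functions and $\E h=-\E u$,
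$$\|U\|_2^2=\E\,hLu=\|h\|_2^2+\E\,hu_0-(\E u)^2\le\|h\|_2^2+2\|h\|_2\|U\|_2.$$
Hence $\|U\|_2\le(1+\sqrt2)\|h\|_2$.

Let $w=\nabla^*(\tau\xi)$. Then $\E w=0$ and $\E\,wx=\E\tau\xi$. By \eqref{weak},
$$\E\,w_0h=\E\,wh=\E\ip\xi Y=\E\tr(B\nabla\xi)\le(1+\sqrt2)\|h\|_2\,\bigl\||\nabla\xi|_\tau\bigr\|_2.$$
The functions $h$ include every $g_u=(L-1)Lu$, so they approximate $w_0$. It follows that $\|w_0\|_2^2\le6\,\E|\nabla\xi|_\tau^2$.

Finally, Bochner's formula for the measure $e^{-\varphi}dz$ and the field $\xi\circ\nabla\varphi$ reads $\E w^2=\E[|\xi|_\tau^2+\tr((\nabla\xi\,\tau)^2)]$. So $\E|\xi|_\tau^2\le|\E\tau\xi|^2+\|w_0\|_2^2+\E|\nabla\xi|_\tau^2$, and the lemma follows.
\end{proof}

The second estimate is a moment bound of a known type, cf.\ \cite{Kl,Fa}.

\begin{lemma}\label{theta}
Let $|p|=1$ and $\theta=\ip{\tau p}p$. Then $\E\theta^2\le2$ and $\E|\nabla\theta|_\tau^2\le1$.
\end{lemma}
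\begin{proof}
Use \eqref{boch} with $\xi=\tau p$ and $\eta=\zeta^2\theta\,\tau p$, and drop the term containing $\nabla^2V$. In normal coordinates $\nabla\xi$ is symmetric, $\nabla\theta=(\nabla\xi)p$ and $|p|^2=\theta$. Hence $\theta\tr((\nabla\xi)^2)\ge|\nabla\theta|_\tau^2$, and
$$\E\,\zeta^2\theta^2\ge\E\bigl[\zeta^2|\nabla\theta|_\tau^2+\ip{\tau\nabla(\zeta^2\theta)}{\nabla\theta}\bigr].$$
As $\theta$ is bounded, letting $r\to\infty$ gives $2\E|\nabla\theta|_\tau^2\le\E\theta^2$. By \eqref{stein}, $\E\theta^2\le1+\E|\nabla\theta|_\tau^2$. These two inequalities imply the claim.
\end{proof}

Now let $N=2$ and $v=(1,0)$. For a function $\psi$, let $\partial_s\E\psi$ be the derivative at $s=0$ of its mean under the probability measure proportional to $e^{-V_1(e^{-s}x)-V_2(x)}dx$. For $\psi\in C^2$ with bounded Hessian, \eqref{weak} shows that along the sequence \eqref{seq},
\begin{equation}\label{ds}
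\partial_s\E\psi=\E(G-\E G)\psi=\lim\E\tr(B\nabla^2\psi).
\end{equation}

\begin{proposition}\label{proj}
Suppose that $\Delta<\eta^2$, where $0<\eta\le1$. Then there is an orthogonal projection $\Pi$ such that $\|\frac12\partial_s\E\,x\otimes x-\Pi\|_{\rm op}\le C\eta$ and
$$\bigl|\partial_s\E\psi(\ip xp)-\E\,\psi'(\ip xp)\ip{\Pi x}p\bigr|\le C\sqrt\eta$$
whenever $|p|=1$ and $\psi\in C^2(\R)$ satisfies $|\psi''|\le1$.
\end{proposition}
\begin{proof}
Take $u$ from the sequence \eqref{seq}, with $\D(u)\le\eta^2$. By Proposition \ref{quant} and \eqref{eig},
$$\E\sum_j\operatorname{dist}(\lambda_j,\{0,1\})^2\le C\eta^2.$$
Fix a smooth $\chi:\R\to[0,1]$ which vanishes on $(-\infty,\frac13]$ and equals $1$ on $[\frac23,\infty)$. Then
\begin{equation}\label{chi}
\|U-\chi(U)\|_2+\|\chi(U)-\chi(U)^2\|_2\le C\eta.
\end{equation}

Let $|p|=1$, $\theta=\ip{\tau p}p$ and $\omega=\chi(\widetilde U)p$. Note that $|\omega|_\tau^2=|\chi(U)\tau^{1/2}p|^2\le\theta$. Formula \eqref{dd} extends to $q=\chi$ by approximation, so \eqref{T} gives $|\nabla\omega|_\tau^2\le C\theta\Gamma$. We truncate the weight $\theta$ by passing to $\xi=(1+\eta\theta)^{-1/2}\omega$, a smooth compactly supported field. By Lemma \ref{theta},
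$$\E|\nabla\xi|_\tau^2\le C\,\E\bigl[\eta^{-1}\Gamma+\eta|\nabla\theta|_\tau^2\bigr]\le C\eta,\qquad\E|\xi-\omega|_\tau^2\le\eta\,\E\theta^2\le2\eta.$$
By Lemma \ref{vector}, $\E|\omega-q|_\tau^2\le C\eta$ for some constant vector $q$. The best choice is $q=\E\tau\omega=Zp$, where $Z=\E\,\tau^{1/2}\chi(U)\tau^{1/2}$ satisfies $0\le Z\le I$. Thus
\begin{equation}\label{Z}
\E|\omega-Zp|_\tau^2=\E|\omega|_\tau^2-|Zp|^2\le C\eta.
\end{equation}

By \eqref{chi}, Lemma \ref{theta} and the Cauchy--Schwarz inequality, both $\E|\omega|_\tau^2$ and $\E\ip{Bp}p$ are within $C\eta$ of $\ip{Zp}p$. Since $p$ was arbitrary, $0\le Z-Z^2\le C\eta I$ and $\|\E B-Z\|_{\rm op}\le C\eta$. So the spectral projection $\Pi$ of $Z$ for the interval $[\frac12,1]$ satisfies
$$\|Z-\Pi\|_{\rm op}+\|\E B-\Pi\|_{\rm op}\le C\eta.$$

Next, \eqref{stein} gives $\E\,\psi'(\ip xp)\ip x{\Pi p}=\E\,\psi''(\ip xp)\ip{\tau p}{\Pi p}$. Its distance from $\E\,\psi''(\ip xp)\ip{Bp}p$ is at most
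$$\E\,|\ip{\tau p}{\widetilde Up-\Pi p}|\le\E\,\theta\,|U-\chi(U)|+\bigl(\E|\omega-Zp|_\tau^2\bigr)^{1/2}+|Zp-\Pi p|\le C\sqrt\eta,$$
by \eqref{chi} and \eqref{Z}. To finish, pass to a subsequence along which the projections converge, and apply \eqref{ds}.
\end{proof}

\section{Proofs of the main results}

We first describe the approximation by regular data. Let $f_i=e^{-V_i}$, with $V_i$ lower semicontinuous and $V_i(0)=0$. Take the infimal convolution of $V_i$ with $j|x|^2/2$, convolve it with an even mollifier supported in $j^{-1}B_2^n$, and add $|x|^2/j$. The resulting functions $V_i^{(j)}\ge0$ are regular data, and they converge pointwise to $V_i$.

If $\prod f_i$ is integrable, then $\sum V_i>2$ on some sphere centered at the origin. The infimal convolutions increase with $j$, so by compactness $\sum_iV_i^{(j)}>2$ on that sphere for large $j$. By convexity, the functions $\exp(-\sum_iV_i^{(j)})$ then have a common exponentially decaying majorant.

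\medskip
\noindent\textbf{Proof of Theorem \ref{general}.}
For regular data, \eqref{gen} at $t=0$ is Proposition \ref{quant}, and the other values of $t$ follow by rescaling the $V_i$. In particular $\Lambda$ is concave. In general, the approximating functions $\Lambda_j$ converge pointwise to $\Lambda$. Being concave, they converge locally uniformly, and their gradients converge almost everywhere. The right side of \eqref{gen} is a bounded continuous function of the gradient, so the inequality passes to the limit. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{logBM}.}
Keep only finitely many pairwise non-parallel directions $\theta_i$, and let $f_i$ be the indicator of the strip $\{|\ip x{\theta_i}|\le h_0(\theta_i)\}$. Then $\Lambda$ is the logarithm of the volume of a polytope. It is of class $C^1$, so \eqref{gen} holds on every line. The derivative $\partial_i\Lambda$ is the normalized cone-volume of the facets with normals $\pm\theta_i$. Take $v_i=\log(h_1/h_0)(\theta_i)$ and let the set of directions become dense. The polytopes converge to $K_s$, and their cone-volume measures converge weakly. \qed

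\medskip
\noindent\textbf{Proof of Theorem \ref{main}.}
Apply Theorem \ref{general} with $f_1=1_K$, $f_2=f$ and $v=(1,0)$. The function of two variables is $\Lambda(t_1-t_2)+nt_2$, so \eqref{local} follows from \eqref{Qtwo}.

Let $\ell=\log(b/a)$, $s_0=\log\sqrt{ab}$ and $J=[s_0-\ell/4,s_0+\ell/4]$. Since $-\Lambda''$ is a non-negative measure,
\begin{equation}\label{avg}
\frac\ell8\,(-\Lambda'')(J)\le\frac12\int\Bigl(\frac\ell2-|s-s_0|\Bigr)_+d(-\Lambda'')=\log\frac{\mu(\sqrt{ab}K)}{\sqrt{\mu(aK)\mu(bK)}}\le\epsilon.
\end{equation}
By \eqref{local}, there are $s\in J$ and $k\in\{0,\dots,n\}$ with $|\Lambda'(s)-k|\le C\epsilon/\ell^2$. The difference between $\Lambda$ and its chord over $[\log a,\log b]$ is concave and lies between $0$ and $2\epsilon$. So $\Lambda'(s)$ differs from the slope of the chord by at most $8\epsilon/\ell$. This proves \eqref{global}. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{small}.}
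By concavity, $\Lambda'\ge k+\frac12$ on $(-\infty,0)$. Consider the interval of negative $s$ on which $\Lambda'<k+1$. There \eqref{local} gives $k+1-\Lambda'\le-128\Lambda''$, and $\Lambda'$ varies by at most $\frac12$. Hence $\int_{-\infty}^0(k+1-\Lambda')_+\le64$, and the claim follows with $C=e^{64}$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{split}.}
First let $f=e^{-V_2}$ with $V_2$ regular, and approximate $1_K$ by $e^{-V_1^{(j)}}$. After the substitution $x=e^sy$, all derivatives in $s$ fall on $f$ and on the test function, so they converge as $j\to\infty$. Hence Proposition \ref{proj} remains valid with $1_K$ in place of $e^{-V_1}$.

For general $f$, take regular approximations $f^{(j)}$, with corresponding functions $\Lambda_j$. Call $t$ \emph{good} if $\mathcal H^{n-1}(\partial(tK)\cap\partial\supp f)=0$. All but countably many $t$ are good. For good $t$ and continuous $\psi$ of polynomial growth, polar coordinates give
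\begin{equation}\label{deriv}
t\frac d{dt}\int_{tK}\psi f\,dx=\int_{\partial(tK)}\psi f\ip x{n_x}\,d\mathcal H^{n-1},
\end{equation}
where $n_x$ is the outer unit normal. By dominated convergence, this is the limit of the same expression for $f^{(j)}$.

By \eqref{avg} for $\Lambda_j$ and Fatou's lemma, $\int_J\liminf_j(-\Lambda_j'')\,ds\le8\epsilon/\ell$. So there is a good $t=e^s$, with $s\in J$, such that $\liminf_j(-\Lambda_j''(s))\le16\delta$. Apply Proposition \ref{proj} to $tK$ and $f^{(j)}$ along a subsequence, with $\eta^2\to16\delta$. The covariance matrices converge, and we may assume that the projections do too. In the limit we obtain \eqref{split1} and \eqref{split2}. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{equality}.}
The condition is clearly sufficient. Suppose that equality holds, so that $\Lambda$ is affine on $[\log a,\log b]$, with some slope $m$. Take the good $t$ and the projection $\Pi$ from the preceding proof with $\epsilon=0$, and rescale so that $t=1$. Let $E$ and $F$ be the range and kernel of $\Pi$, let $k=\dim E$, and write $x=y+z$ with $y\in E$, $z\in F$. Let $\rho=f1_K$, $M=\supp\rho$, $M_E=M\cap E$ and $M_F=M\cap F$. The symbols $\circ$ and $\partial$ applied to $M_E$, $M_F$ refer to $E$, $F$.

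Apply \eqref{split2} to sines and cosines. By \eqref{deriv} and the uniqueness of the Fourier transform,
$$\rho\,\ip x{n_x}\mathcal H^{n-1}|_{\partial K}-m\rho=-\dv(\rho\,y)$$
as distributions. The distributional gradient of the log-concave function $\rho$ is $D\rho=\nabla\rho\,dx-\rho\,n_x\mathcal H^{n-1}|_{\partial M}$. Comparing the absolutely continuous parts gives $\ip y{\nabla\log\rho}=m-k$ almost everywhere in $M$. As $\log\rho$ is Lipschitz near the origin, $m=k$ and $\ip y{\nabla\rho}=0$. Comparing the singular parts shows that, at almost every $x\in\partial M$ with $\rho(x)>0$,
\begin{equation}\label{normal}
\ip z{n_x}=0\ \text{ if }x\in\partial K,\qquad\ip y{n_x}=0\ \text{ if }x\notin\partial K.
\end{equation}
Since $\ip x{\nabla\rho}\le0$, both measures $\ip y{D\rho}$ and $\ip z{D\rho}$ are non-positive. So $\rho$ does not decrease when $y$ or $z$ is contracted. Consequently $M\subset M_E+M_F$, and $\rho(y+z)=\rho(z)$ in the interior of $M$.

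Let $x\in\partial M$ have $z\in M_F^\circ$. Then $\rho(x)=\rho(z)>0$ and $\ip z{n_x}<\ip x{n_x}$. By \eqref{normal}, almost every such $x$ lies on $\partial K$ and satisfies $\ip y{n_x}=\ip x{n_x}$, so that $y\in\partial M_E$. Thus $\partial M$ meets the open convex set $M_E^\circ+M_F^\circ$ in a set of $\mathcal H^{n-1}$-measure zero. It follows that
$$M=M_E+M_F,\qquad\partial M_E+M_F^\circ\subset\partial K.$$
On $M_E^\circ+\partial M_F$ we have $\ip z{n_x}>0$. By \eqref{normal}, almost every point of this set either is not on $\partial K$ or has $\rho(x)=0$. In both cases it lies on $\partial\supp f$. Taking supporting hyperplanes along these two parts of $\partial M$, we get $K\subset M_E+F$ and $\supp f\subset E+M_F$.

Finally, for $z\in M_F^\circ$ the log-concave function $y\mapsto f(y+z)$ is constant near $0$, hence at most $\rho(z)$ everywhere. Therefore, for every $t>0$,
$$(f1_{tK})(y+z)\le1_{tM_E}(y)\rho(z)\quad\text{almost everywhere}.$$
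The right side has integral $t^k\mu(K)$, which equals $\mu(tK)$ for $t\in[a,b]$. For these $t$ the two sides thus agree almost everywhere. \qed

\medskip
\noindent\textbf{Proof of Proposition \ref{sharp}.}
By approximation, we may assume that $f$ is smooth and positive and that $K=\{x:|\ip x{\theta_i}|\le r_i\text{ for all }i\}$ is a simple polytope, with each constraint defining two facets. Let $A(r)$ be its measure as a function of $r=(r_i)$, rescaled to equal $1$ at the given $r$. It is $C^2$ near $r$; denote its partial derivatives by $A_i$, $A_{ij}$, and put $\sigma_i=r_iA_i$. It suffices to show that
\begin{equation}\label{copos}
\sum_{i,j}A_{ij}r_ir_jv_iv_j+2\sum_i\sigma_iv_i^2\le2\Bigl(\sum_i\sigma_iv_i\Bigr)^2\quad\text{whenever all }v_i\ge0.
\end{equation}
Indeed, for $v=(1,\dots,1)$ this says that $(t/A(tr))''\ge0$ at $t=1$, and it applies to every dilate of $K$.

Let $\kappa$ be the maximum of the left side of \eqref{copos} on the simplex $\{v\ge0:\sum\sigma_iv_i=1\}$. Let $v$ be a maximizer and $w_i=r_iv_i$. By the Lagrange condition,
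$$\frac1{A_i}\sum_jA_{ij}w_j=\kappa-2v_i\quad\text{whenever }v_i>0.$$
The quantity $A_i(r-sw)$ is twice the weighted area of a facet, so it is log-concave in $s$ by Pr\'ekopa's theorem. It is therefore at most $A_i(r)e^{-s(\kappa-2v_i)}$. Since $A(r-sw)$ decreases from $1$ to $0$ on $[0,1/\max v_i]$,
$$1\le\sum_{i:\,v_i>0}\sigma_iv_i\int_0^{1/v_i}e^{-s(\kappa-2v_i)}\,ds.$$
For every $y>0$ we have $\int_0^{1/y}e^{-2s(1-y)}ds\le1$. This is clear for $y\le\frac12$ and $y=1$. For the other values it holds because $\log(2y-1)-2(y-1)/y$ is increasing and vanishes at $y=1$. If $\kappa>2$, all the integrals in the last display would be smaller than $1$, which is impossible. This proves \eqref{copos}. \qed

\medskip
\noindent\textbf{Proof of Proposition \ref{counter}.}
Let $D=-\operatorname{diag}(1,3,1,3)$, and define $\iota:\R^2\to\R^4$ by
$$\iota(p,q)=\tfrac12\bigl(p+q,\ q-\tfrac35p,\ p-q,\ -q-\tfrac35p\bigr).$$
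Suppose that the strong B-inequality holds. Then $|K\cap e^{-tD}(B_1^2\times B_1^2)|$ is log-concave in $t$ for every symmetric convex $K$. Take for $K$ the sum of the planar strip $\iota(\{|p|\le1\})$ and a small disc in the orthogonal plane, and let the disc shrink. We find that the area $S(t)$ of
$$\bigl\{(p,q):\ |p|\le1,\ e^{tD}\iota(p,q)\in B_1^2\times B_1^2\bigr\}$$
is log-concave. The condition on the first two coordinates is equivalent to the two inequalities
$$\bigl|(q+\tfrac15p)\cosh t+\tfrac45p\sinh t\bigr|\le e^{2t},\qquad\bigl|\tfrac45p\cosh t+(q+\tfrac15p)\sinh t\bigr|\le e^{2t}.$$
For small $|t|$, the second follows from the first and $|p|\le1$. The last two coordinates give the same condition with $-q$ in place of $q$. So for small $|t|$ the set is
$$\bigl\{|p|\le1,\ |q|\le e^{2t}/\cosh t-|p|(\tfrac15+\tfrac45\tanh t)\bigr\},$$
and
$$\frac{S(t)}4=\frac{e^{2t}}{\cosh t}-\frac1{10}-\frac25\tanh t.$$
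At $t=0$ this function and its first two derivatives equal $\frac9{10}$, $\frac85$ and $3$. Since $\frac9{10}\cdot3>(\frac85)^2$, we get $(\log S)''(0)>0$, a contradiction. \qed

\begin{thebibliography}{99}
\bibitem{BLYZ} K. J. B\"or\"oczky, E. Lutwak, D. Yang, G. Zhang, \emph{The log-Brunn--Minkowski inequality}, Adv. Math. 231 (2012).
\bibitem{BL} H. J. Brascamp, E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems}, J. Funct. Anal. 22 (1976).
\bibitem{Caf} L. A. Caffarelli, \emph{Monotonicity properties of optimal transportation and the FKG and related inequalities}, Comm. Math. Phys. 214 (2000).
\bibitem{CF} D. Cordero-Erausquin, A. Figalli, \emph{Regularity of monotone transport maps between unbounded domains}, Discrete Contin. Dyn. Syst. 39 (2019).
\bibitem{CFM} D. Cordero-Erausquin, M. Fradelizi, B. Maurey, \emph{The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems}, J. Funct. Anal. 214 (2004).
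\bibitem{CK} D. Cordero-Erausquin, B. Klartag, \emph{Moment measures}, J. Funct. Anal. 268 (2015).
\bibitem{CR20} D. Cordero-Erausquin, L. Rotem, \emph{Several results regarding the (B)-conjecture}, Geometric Aspects of Functional Analysis, Springer, 2020.
\bibitem{CR} D. Cordero-Erausquin, L. Rotem, \emph{Improved log-concavity for rotationally invariant measures of symmetric convex sets}, Ann. Probab. 51 (2023).
\bibitem{ENT} A. Eskenazis, P. Nayar, T. Tkocz, \emph{Gaussian mixtures: entropy and geometric inequalities}, Ann. Probab. 46 (2018).
\bibitem{Fa} M. Fathi, \emph{Stein kernels and moment maps}, Ann. Probab. 47 (2019).
\bibitem{HLRV} O. Herscovici, G. V. Livshyts, L. Rotem, A. Volberg, \emph{Stability and the equality case in the B-theorem}, arXiv preprint, 2023.
\bibitem{Kl} B. Klartag, \emph{Logarithmically-concave moment measures I}, Geometric Aspects of Functional Analysis, Springer, 2014.
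\bibitem{Lat99} R. Lata{\l}a, \emph{On the equivalence between geometric and arithmetic means for log-concave measures}, Convex Geometric Analysis, MSRI Publ. 34, 1999.
\bibitem{Lat} R. Lata{\l}a, \emph{On some inequalities for Gaussian measures}, Proceedings of the ICM, Beijing, 2002.
\bibitem{LSX} Y. Liu, Q. Sun, G. Xiong, \emph{The centered logarithmic Brunn--Minkowski inequality}, arXiv:2610.10152.
\bibitem{NT} P. Nayar, T. Tkocz, \emph{On a convexity property of sections of the cross-polytope}, Proc. Amer. Math. Soc. 148 (2020).
\bibitem{OAI} OpenAI, \emph{The logarithmic Brunn--Minkowski conjecture}, preprint, September 23, 2026, github.com/openai/math.
\bibitem{Put} E. Putterman, \emph{Sharp stability for the (B)-theorem}, arXiv:2608.08472.
\bibitem{Rio} E. Rio, \emph{Upper bounds for minimal distances in the central limit theorem}, Ann. Inst. H. Poincar\'e Probab. Statist. 45 (2009).
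\bibitem{Sar} C. Saroglou, \emph{More on logarithmic sums of convex bodies}, Mathematika 62 (2016).
\end{thebibliography}

\end{document}
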